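\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\Scal}{\operatorname{R}}
\newcommand{\Ric}{\operatorname{Rc}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\genus}{\operatorname{genus}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Large stable CMC surfaces]{A short proof that large volume preserving stable CMC surfaces avoid compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M.~Eichmair and J.~Metzger proved that, in an asymptotically flat $3$-manifold of positive scalar curvature, connected closed volume preserving stable constant mean curvature surfaces of large area stay away from any given compact set. We give a short and direct proof. We test stability with a balanced map into the $3$-sphere and bound the energy of this map by the first variation formula. The argument uses no curvature estimates and no limiting minimal surface. It also shows that these surfaces are spheres, and that the integral of the ambient scalar curvature over them decays like a power of their area.
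\end{abstract}

\maketitle

\section{Introduction}

By a theorem of J.~L.~Barbosa and M.~do Carmo \cite{BdC}, the closed surfaces in $\R^3$ that are stable for the isoperimetric problem are the round spheres. Spheres of every size pass through every point of $\R^3$. Curvature can take this freedom away. G.~Huisken and S.-T.~Yau \cite{HY}, and then J.~Qing and G.~Tian \cite{QT}, studied manifolds that are asymptotic to Schwarzschild with positive mass. There, a large volume preserving stable constant mean curvature sphere is determined by its mean curvature, provided it encloses a certain ball. M.~Eichmair and J.~Metzger \cite{EM} showed that large surfaces cannot cut through this ball when the scalar curvature is positive. Our aim is a short proof of their result. We first fix the terminology.

\begin{definition}
An initial data set is a connected complete Riemannian $3$-manifold $(M,g)$, with compact and possibly empty boundary, together with a bounded open set $U\subset M$ and a diffeomorphism $x:M\setminus U\to\R^3\setminus B(0,\frac12)$ in whose coordinates
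\[
r|g_{ij}-\delta_{ij}|+r^2|\partial_kg_{ij}|\le C,\qquad r:=|x|.
\]
For $\sigma\geq1$ we write $B_\sigma:=U\cup\{r<\sigma\}$.
\end{definition}

The definition in \cite{EM} also has conditions on the second derivatives of $g$ and on the closed minimal surfaces in $M$. We will not need them.

As in \cite{EM}, surfaces are orientable and two-sided. We write $\nu$ for the unit normal of a surface $\Sigma$, $h$ for its second fundamental form, $H$ for the trace and $\mathring h$ for the trace-free part of $h$, and $\bar\nabla$ for the tangential gradient. The Ricci and scalar curvatures of $(M,g)$ are $\Ric$ and $\Scal_g$.

\begin{definition}
A closed surface $\Sigma\subset M$ with constant $H$ is volume preserving stable if
\[
\int_\Sigma(|h|^2+\Ric(\nu,\nu))u^2\,d\H^2_g\le\int_\Sigma|\bar\nabla u|^2\,d\H^2_g
\]
for all $u\in\mathcal C^1(\Sigma)$ of mean zero.
\end{definition}

The two main results of \cite{EM} are the following.

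\begin{theorem}[{\cite[Theorem 1.5]{EM}}]\label{thm:nonneg}
Let $(M,g)$ be an initial data set with $\Scal_g\geq0$, let $K\subset M$ be a compact set near which $\Scal_g>0$, and let $\Theta>0$. There is $A=A(M,g,\Theta,K)$ with the following property. If a connected closed volume preserving stable constant mean curvature surface $\Sigma\subset M$ satisfies $\H^2_g(\Sigma)\geq A$ and $\H^2_g(\Sigma\cap B_\sigma)\le\Theta\sigma^2$ for all $\sigma\geq1$, then $\Sigma\cap K=\emptyset$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.6]{EM}}]\label{thm:pos}
Let $(M,g)$ be an initial data set with $\Scal_g>0$, and let $K\subset M$ be compact. There is $A=A(M,g,K)$ such that no connected closed volume preserving stable constant mean curvature surface of area at least $A$ meets $K$.
\end{theorem}

The proof in \cite{EM} is by contradiction. Curvature estimates, which rest on the classification of complete volume preserving stable constant mean curvature immersions in $\R^3$, produce a non-compact minimal surface as a limit of counterexamples. This surface is shown to be strongly stable and to blow down to a plane, and it is then ruled out by the method of R.~Schoen and S.-T.~Yau \cite{SY}. A.~Carlotto, O.~Chodosh, and M.~Eichmair \cite[Theorem 1.10]{CCE} extended Theorem \ref{thm:pos} to a class of manifolds with $\Scal_g\geq0$, again by analyzing limiting minimal surfaces. We do not reprove their extension.

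We stay on the closed surface throughout, and read off both theorems from one inequality.

\begin{theorem}\label{thm:estimate}
Let $(M,g)$ be an initial data set with $\Scal_g\geq0$. There is $r_0\geq2$, and for every $\Lambda>0$ there is $C=C(M,g,\Lambda)$, such that
\begin{equation}\label{eqn:main}
\int_\Sigma(\Scal_g+|\mathring h|^2)\,d\H^2_g+8\pi\genus(\Sigma)\le C\,\H^2_g(\Sigma)^{-1/4}
\end{equation}
for every connected closed volume preserving stable constant mean curvature surface $\Sigma\subset M$ with $\H^2_g(\Sigma\cap B_{r_0})\le\Lambda$ and $\H^2_g(\Sigma)\geq C$.
\end{theorem}

The idea is easiest to see in $\R^3$. By a lemma of J.~Hersch \cite{Hersch}, some inverse stereographic projection $\R^3\to\S^3$ has mean zero on $\Sigma$. By an inequality of P.~Li and S.-T.~Yau \cite{LY}, its energy on $\Sigma$ is at most $\frac12\int_\Sigma H^2$. Stability and the Gauss--Bonnet theorem then bound the left-hand side of \eqref{eqn:main} by $8\pi-\frac12\int_\Sigma H^2$, which is non-positive by Willmore's inequality. This use of conformal maps is not new: see the work of A.~El Soufi and S.~Ilias \cite{ESI} and of R.~Souam \cite{Souam} in conformally flat ambient manifolds.

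An initial data set need not be conformally flat. Our observation is that it is enough to use the chart at infinity and to collapse the interior of $M$ to a point. Most of the area of a large surface lies far out, so the projection of mean zero is nearly constant on any fixed bounded set. That set therefore carries almost no energy, whatever its geometry.

We share with \cite{EM} and \cite{CCE} the use of an inequality of D.~Christodoulou and S.-T.~Yau \cite{CY}, though we need it only for rough bounds. For spheres far out in the end, it is well known that the sharp form of this inequality can be played against a lower bound for $\int_\Sigma H^2$; see \cite{HY}, and \cite{CE}, where O.~Chodosh and M.~Eichmair obtain $\int_\Sigma|\mathring h|^2=O(\H^2_g(\Sigma)^{-1/2})$ in this way. For odd genus the constant in the inequality is too large for such an argument, and the map into $\S^3$ removes this obstacle. That large surfaces far out in the end have genus zero is proved by rescaling and Morse theory in \cite[Proposition 2.1]{CE}.

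\subsection*{Structure of this paper}
Section \ref{sec:stability} records what stability gives when it is tested with a map into a sphere. In Section \ref{sec:energy} we derive an area bound, an energy bound, and a Willmore inequality from a single integration by parts. The theorems are proved in Section \ref{sec:proofs}. Appendix \ref{sec:balancing} contains a proof of the balancing lemma in the form we use.

A subscript $\delta$ marks quantities computed with the Euclidean metric. Constants $C$ may change from line to line. They depend only on $(M,g)$ and, where it occurs, on $\Lambda$. Everything below applies to immersed surfaces if area is counted with multiplicity.

\section{Stability and maps into spheres}\label{sec:stability}

The first two lemmas are classical. In both, $\Sigma$ is a connected closed volume preserving stable constant mean curvature surface in a Riemannian $3$-manifold $(M,g)$.

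\begin{lemma}\label{lem:test}
If $\Psi:\Sigma\to\S^n\subset\R^{n+1}$ is smooth and has mean zero, then
\[
\int_\Sigma\Big(\Scal_g+|\mathring h|^2+\frac32H^2\Big)d\H^2_g+8\pi\genus(\Sigma)\le8\pi+2\int_\Sigma|\bar\nabla\Psi|^2\,d\H^2_g.
\]
\end{lemma}

\begin{proof}
Sum the stability inequality over the components of $\Psi$, using $|\Psi|=1$. Then insert the Gauss equation
\[
2(|h|^2+\Ric(\nu,\nu))=\Scal_g+|\mathring h|^2+\tfrac32H^2-2\kappa,
\]
where the Gauss curvature $\kappa$ integrates to $4\pi(1-\genus(\Sigma))$.
\end{proof}

\begin{lemma}[\cite{CY}, cf. {\cite[Theorem 12]{Ros}}]\label{lem:CY}
We have
\[
\int_\Sigma\Big(\Scal_g+|\mathring h|^2+\frac32H^2\Big)d\H^2_g\le32\pi.
\]
\end{lemma}

We recall the reason. There is a non-constant holomorphic map $\Sigma\to\S^2$ of degree $d\le\frac12(\genus(\Sigma)+3)$ \cite[p.~261]{GH}. After composition with a M\"obius transformation it has mean zero \cite{Hersch,LY}. Its energy is $8\pi d$, and Lemma \ref{lem:test} applies.

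Our test maps are built from the inverse stereographic projections
\[
\Phi_{a,\lambda}:\R^3\to\S^3,\qquad
\Phi_{a,\lambda}(y):=\frac{\big(2\lambda(y-a),\ |y-a|^2-\lambda^2\big)}{\lambda^2+|y-a|^2},
\]
where $a\in\R^3$ and $\lambda>0$. We also put
\[
w(y):=\frac{2\lambda}{\lambda^2+|y-a|^2},\qquad X(y):=\frac{2(y-a)}{\lambda^2+|y-a|^2},
\]
leaving the parameters implicit. The map $\Phi_{a,\lambda}$ pulls the round metric back to $w^2\delta$, and
\begin{equation}\label{eqn:wX}
w^2+|X|^2=\frac{4}{\lambda^2+|y-a|^2}.
\end{equation}

\begin{lemma}[cf. \cite{Hersch,LY}]\label{lem:balance}
Let $\mu$ be a compactly supported Borel probability measure on $\R^3$ that gives each point mass less than $\frac12$. Then $\int\Phi_{a,\lambda}\,d\mu=0$ for some $a\in\R^3$ and $\lambda>0$.
\end{lemma}

\section{Conformal area and the first variation}\label{sec:energy}

We begin with a localized form of the inequality of P.~Li and S.-T.~Yau \cite{LY} between conformal area and bending energy. The proof is that of L.~Simon's monotonicity identity \cite{Simon93}, with a smoothed vector field.

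\begin{lemma}\label{lem:first_variation}
Let $S\subset\R^3$ be a surface without boundary and let $\eta\in\mathcal C^1_c(S)$ be non-negative. For all $a\in\R^3$ and $\lambda>0$,
\[
\int_S\eta w^2\,d\H^2_\delta\le\frac14\int_S\eta H_\delta^2\,d\H^2_\delta+\int_S|\bar\nabla\eta|_\delta|X|\,d\H^2_\delta.
\]
\end{lemma}

\begin{proof}
By \eqref{eqn:wX}, the tangential divergence of $X$ is
\[
\div_SX=\frac{4}{\lambda^2+|y-a|^2}-|X^\top|^2=w^2+(X\cdot\nu_\delta)^2.
\]
The first variation formula for $\eta X$ gives
\[
\int_S\eta w^2\,d\H^2_\delta=\int_S\eta\big(H_\delta\,X\cdot\nu_\delta-(X\cdot\nu_\delta)^2\big)\,d\H^2_\delta-\int_SX(\eta)\,d\H^2_\delta,
\]
where $X(\eta)$ is the derivative of $\eta$ along $X^\top$. Now use $H_\delta t-t^2\le\frac14H_\delta^2$.
\end{proof}

For the rest of this section, $(M,g)$ is an initial data set and $\Sigma\subset M$ is any closed surface. On $M\setminus B_1$ the metrics $g$ and $\delta$ are uniformly equivalent, and along $\Sigma\setminus B_1$ we have
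\begin{gather}
d\H^2_\delta\le(1+Cr^{-1})\,d\H^2_g,\qquad|\bar\nabla x|^2\,d\H^2_g\le(2+Cr^{-1})\,d\H^2_\delta,\label{eqn:measures}\\
|H_\delta-H|\le C(r^{-1}|h|+r^{-2}).\label{eqn:H}
\end{gather}
To see \eqref{eqn:H}, write $\Sigma$ locally as a regular level set of a function $f$. Then $|df|_g\,h$ and $|df|_\delta\,h_\delta$ are the restrictions to $\Sigma$ of the two Hessians of $f$, which differ by $\Gamma^k_{ij}\partial_kf=O(r^{-2})|df|_\delta$. Take traces.

Fix a smooth function $\chi:\R\to[0,1]$ that is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For $\rho\geq1$ define, extending by zero across $U$,
\[
\eta_\rho:=\chi(r/\rho):M\to[0,1],\qquad\xi:=\eta_1x:M\to\R^3.
\]
Thus $\xi$ is smooth, has bounded differential, and equals $x$ outside $B_2$.

Estimates like the next one appear in \cite{Simon93}, \cite[Lemma 5.2]{HY}, and the appendices of \cite{EM}. Here it is the case $a=0$ of Lemma \ref{lem:first_variation}.

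\begin{lemma}\label{lem:growth}
There is $r_0\geq2$, depending only on $(M,g)$, such that for all $\sigma\geq1$,
\[
\frac{\H^2_g(\Sigma\cap B_\sigma)}{\sigma^2}+\sigma^2\int_{\Sigma\setminus B_\sigma}r^{-4}\,d\H^2_g\le C\Big(\int_\Sigma|h|^2\,d\H^2_g+\H^2_g(\Sigma\cap B_{r_0})\Big).
\]
\end{lemma}

\begin{proof}
Call the left-hand side $J(\sigma)$. The part of $\Sigma$ in $B_2$ contributes at most $\H^2_g(\Sigma\cap B_2)$ to it. For the rest, use Lemma \ref{lem:first_variation} with $a=0$, $\lambda=\sigma$, and $\eta=\eta_1$. Outside $B_1$ we have $w^2\geq\min\{\sigma^{-2},\sigma^2r^{-4}\}$, $|X|\le2$, and $H_\delta^2\le C(|h|^2+r^{-4})$. Hence there is $C_0=C_0(M,g)$ such that
\begin{align*}
J(\sigma)&\le C_0\Big(\int_\Sigma|h|^2\,d\H^2_g+\H^2_g(\Sigma\cap B_2)+\int_{\Sigma\setminus B_2}r^{-4}\,d\H^2_g\Big)\\
&\le C_0\Big(\int_\Sigma|h|^2\,d\H^2_g+\H^2_g(\Sigma\cap B_{r_0})+r_0^{-2}J(r_0)\Big)
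\end{align*}
for every $r_0\geq2$. Fix $r_0\geq 2$ with $r_0^2\geq2C_0$. Taking $\sigma=r_0$ and absorbing the last term bounds $J(r_0)$ as claimed. Inserting this bound on the right gives the claim for all $\sigma$.
\end{proof}

\begin{proposition}\label{prop:energy}
Assume that $\int_\Sigma|h|^2\,d\H^2_g\le32\pi$ and $\H^2_g(\Sigma\cap B_{r_0})\le\Lambda$. If $\rho\geq4$ and $|a|+\lambda\geq\rho^2$, then
\begin{align}
\int_{\Sigma\setminus B_{2\rho}}w^2\,d\H^2_\delta&\le\frac14\int_\Sigma H^2\,d\H^2_g+\frac C\rho,\label{eqn:conformal_area}\\
\int_\Sigma|\bar\nabla(\Phi_{a,\lambda}\circ\xi)|^2\,d\H^2_g&\le\frac12\int_\Sigma H^2\,d\H^2_g+\frac C\rho.\label{eqn:energy}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{eqn:H} and Lemma \ref{lem:growth}, $\int_{\Sigma\setminus B_\rho}|H_\delta-H|^2\,d\H^2_g\le C\rho^{-2}$. Since $\int_\Sigma H^2\,d\H^2_g\le64\pi$, the triangle inequality and \eqref{eqn:measures} give
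\begin{equation}\label{eqn:bending}
\int_{\Sigma\setminus B_\rho}H_\delta^2\,d\H^2_\delta\le\int_\Sigma H^2\,d\H^2_g+\frac C\rho.
\end{equation}
If $|y|\le2\rho$, then $\lambda+|y-a|\geq\rho^2-2\rho\geq\frac12\rho^2$. So \eqref{eqn:wX} and Lemma \ref{lem:growth} show that
\begin{equation}\label{eqn:small}
w+|X|\le C\rho^{-2}\ \text{ on }\{|y|\le2\rho\},\qquad\H^2_g(\Sigma\cap B_{2\rho})\le C\rho^2.
\end{equation}

Apply Lemma \ref{lem:first_variation} with $\eta=\eta_\rho$. The gradient of $\eta_\rho$ is at most $C/\rho$ and vanishes outside $B_{2\rho}$, so the last term there is at most $C/\rho$ by \eqref{eqn:small}. Together with \eqref{eqn:bending}, this proves \eqref{eqn:conformal_area}.

The integrand in \eqref{eqn:energy} equals $(w\circ\xi)^2|\bar\nabla\xi|^2$. Since $|\xi|\le2\rho$ on $B_{2\rho}$, its integral over $\Sigma\cap B_{2\rho}$ is at most $C\rho^{-2}$ by \eqref{eqn:small}. Its integral over $\Sigma\setminus B_{2\rho}$, where $\xi=x$, is at most $2+C/\rho$ times the left-hand side of \eqref{eqn:conformal_area}, by \eqref{eqn:measures}. This proves \eqref{eqn:energy}.
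\end{proof}

As in \cite{LY}, concentrating the projection at a point of the surface yields a Willmore inequality.

\begin{corollary}\label{cor:Willmore}
If $\Sigma$ and $\rho$ are as in Proposition \ref{prop:energy} and $\Sigma\not\subset B_{\rho^2}$, then
\[
16\pi\le\int_\Sigma H^2\,d\H^2_g+\frac C\rho.
\]
\end{corollary}

\begin{proof}
Take $a\in\Sigma\setminus B_{\rho^2}$, so that $|a|\geq\rho^2>2\rho$, and let $\lambda\searrow0$ in \eqref{eqn:conformal_area}. In the coordinates $z=(y-a)/\lambda$, a neighborhood of $a$ in $\Sigma$ converges locally smoothly to a plane through the origin. Hence the lower limit of the left-hand side is at least $\int_{\R^2}4(1+|z|^2)^{-2}\,dz=4\pi$.
\end{proof}

\section{Proof of Theorems \ref{thm:nonneg}, \ref{thm:pos}, and \ref{thm:estimate}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:estimate}]
Let $r_0$ be as in Lemma \ref{lem:growth}. Since $\Scal_g\geq0$, Lemma \ref{lem:CY} gives $\int_\Sigma|h|^2\,d\H^2_g\le32\pi$. By Lemma \ref{lem:growth}, there is $C_1=C_1(M,g,\Lambda)$ with $\H^2_g(\Sigma\cap B_\sigma)\le C_1\sigma^2$ for all $\sigma\geq1$. Define $\rho>0$ by
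\[
\H^2_g(\Sigma)=16C_1\rho^4.
\]
We may assume that the area is so large that $\rho\geq4$. Then
\begin{equation}\label{eqn:quarter}
\H^2_g(\Sigma\cap B_{2\rho^2})\le\tfrac14\H^2_g(\Sigma).
\end{equation}

Push the normalized area measure of $\Sigma$ forward by $\xi$. As $\xi=x$ outside $B_2$, no point receives mass greater than $\frac14$. By Lemma \ref{lem:balance}, there are $a$ and $\lambda$ such that $\Psi:=\Phi_{a,\lambda}\circ\xi$ has mean zero on $\Sigma$.

We claim that $|a|+\lambda\geq\rho^2$. Otherwise $|x-a|\geq2\lambda$ outside $B_{2\rho^2}$, so the last component of $\Psi$ is at least $\frac35$ there. By \eqref{eqn:quarter}, its mean would then be at least $\frac34\cdot\frac35-\frac14>0$.

We can therefore combine Lemma \ref{lem:test} with \eqref{eqn:energy} to obtain
\[
\int_\Sigma(\Scal_g+|\mathring h|^2)\,d\H^2_g+8\pi\genus(\Sigma)\le8\pi-\frac12\int_\Sigma H^2\,d\H^2_g+\frac C\rho.
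\]
By \eqref{eqn:quarter}, Corollary \ref{cor:Willmore} applies, so the right-hand side is at most $C/\rho$. This is \eqref{eqn:main}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:nonneg} and \ref{thm:pos}]
In both cases $\H^2_g(\Sigma\cap B_{r_0})\le\Lambda$ for a constant $\Lambda$ independent of $\Sigma$. In Theorem \ref{thm:nonneg} take $\Lambda=\Theta r_0^2$. In Theorem \ref{thm:pos}, Lemma \ref{lem:CY} allows $\Lambda=32\pi/\inf_{B_{r_0}}\Scal_g$.

Choose an open set $V\supset K$ on which $\Scal_g\geq c_1>0$. We use a standard consequence of the monotonicity formula \cite[\S17]{GMT}, extending $g$ across $\partial M$ if necessary: there is $c_2=c_2(M,g,K,V)>0$ such that every closed surface with $|H|\le1$ that meets $K$ has area at least $c_2$ in $V$.

Suppose that $\Sigma$ meets $K$ and has area at least $\max\{C,\frac{64\pi}{3}\}$, with $C$ as in Theorem \ref{thm:estimate}. Then $|H|\le1$ by Lemma \ref{lem:CY}, and so
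\[
c_1c_2\le\int_\Sigma\Scal_g\,d\H^2_g\le C\,\H^2_g(\Sigma)^{-1/4}.
\]
Both theorems thus hold with any $A>\max\{C,\frac{64\pi}{3},(C/(c_1c_2))^4\}$.
\end{proof}

\appendix

\section{The balancing lemma}\label{sec:balancing}

Lemma \ref{lem:balance} is often stated for measures without atoms, so we include a proof. The point $(a,\lambda)$ is the conformal barycenter of A.~Douady and C.~Earle \cite{DE}, found in the usual way by minimizing an average of Busemann functions on hyperbolic space.

\begin{proof}[Proof of Lemma \ref{lem:balance}]
On $\R^3\times(0,\infty)$ consider
\[
F(a,\lambda):=\int\log\Big(\lambda+\frac{|y-a|^2}{\lambda}\Big)\,d\mu(y).
\]
Differentiation gives $-\lambda\nabla F=\int\Phi_{a,\lambda}\,d\mu$, so it suffices to show that $F$ attains its minimum. The integrand is at least $\log\max\{\lambda,2|y-a|\}$. Hence $F\to\infty$ as $|a|+\lambda\to\infty$. Given $a_0\in\R^3$, choose $s>0$ with $\theta:=\mu(B(a_0,2s))<\frac12$. For $|a-a_0|<s$,
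\[
F(a,\lambda)\geq\theta\log\lambda+(1-\theta)\log\frac{s^2}{\lambda}=(1-2\theta)\log\frac1\lambda+2(1-\theta)\log s.
\]
Hence $F\to\infty$ also as $(a,\lambda)\to(a_0,0)$, and the sublevel sets of $F$ are compact.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BdC}
J.~L. Barbosa and M.~do Carmo, \emph{Stability of hypersurfaces with constant mean curvature}, Math. Z. \textbf{185} (1984), 339--353.

\bibitem{CCE}
A.~Carlotto, O.~Chodosh, and M.~Eichmair, \emph{Effective versions of the positive mass theorem}, Invent. Math. \textbf{206} (2016), 975--1016.

\bibitem{CE}
O.~Chodosh and M.~Eichmair, \emph{Global uniqueness of large stable CMC spheres in asymptotically flat Riemannian $3$-manifolds}, Duke Math. J. \textbf{171} (2022), 1--31.

\bibitem{CY}
D.~Christodoulou and S.-T. Yau, \emph{Some remarks on the quasi-local mass}, Mathematics and general relativity (Santa Cruz, CA, 1986), Contemp. Math., vol.~71, Amer. Math. Soc., 1988, pp.~9--14.

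\bibitem{DE}
A.~Douady and C.~J. Earle, \emph{Conformally natural extension of homeomorphisms of the circle}, Acta Math. \textbf{157} (1986), 23--48.

\bibitem{EM}
M.~Eichmair and J.~Metzger, \emph{On large volume preserving stable CMC surfaces in initial data sets}, J. Differential Geom. \textbf{91} (2012), 81--102; arXiv:1102.3001.

\bibitem{ESI}
A.~El Soufi and S.~Ilias, \emph{Second eigenvalue of Schr\"odinger operators and mean curvature}, Comm. Math. Phys. \textbf{208} (2000), 761--770.

\bibitem{GH}
P.~Griffiths and J.~Harris, \emph{Principles of algebraic geometry}, Wiley, New York, 1978.

\bibitem{Hersch}
J.~Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{270} (1970), A1645--A1648.

\bibitem{HY}
G.~Huisken and S.-T. Yau, \emph{Definition of center of mass for isolated physical systems and unique foliations by stable spheres with constant mean curvature}, Invent. Math. \textbf{124} (1996), 281--311.

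\bibitem{LY}
P.~Li and S.-T. Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. \textbf{69} (1982), 269--291.

\bibitem{QT}
J.~Qing and G.~Tian, \emph{On the uniqueness of the foliation of spheres of constant mean curvature in asymptotically flat $3$-manifolds}, J. Amer. Math. Soc. \textbf{20} (2007), 1091--1110.

\bibitem{Ros}
A.~Ros, \emph{The isoperimetric problem}, Global theory of minimal surfaces, Clay Math. Proc., vol.~2, Amer. Math. Soc., 2005, pp.~175--209.

\bibitem{SY}
R.~Schoen and S.-T. Yau, \emph{On the proof of the positive mass conjecture in general relativity}, Comm. Math. Phys. \textbf{65} (1979), 45--76.

\bibitem{GMT}
L.~Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ., vol.~3, Canberra, 1983.

\bibitem{Simon93}
L.~Simon, \emph{Existence of surfaces minimizing the Willmore functional}, Comm. Anal. Geom. \textbf{1} (1993), 281--326.

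\bibitem{Souam}
R.~Souam, \emph{Stable CMC and index one minimal surfaces in conformally flat manifolds}, Int. Math. Res. Not. IMRN (2015), no.~13, 4626--4637.

\end{thebibliography}

\end{document}
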